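\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Painlev\'e I, the Hurwitz Problem and the Regular Pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A pole of a solution of P-I defines an infinitely-sheeted covering of the sphere, which is a limit of rational functions. We prove that the rational functions of large degree with five given critical values, nearly equal given multiplicities, and critical points near a regular pentagon correspond one-to-one to pairs of poles. Each function yields its two poles with an exponentially small error. We also find the exact rate of Nevanlinna's approximation, obtain the tritronqu\'ee solution from explicit determinants, and settle Masoero's conjecture on the harmonic oscillator.
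\end{abstract}

\section{Introduction}
We study how the poles of a solution of the first Painlev\'e equation (P-I)
\[
y''(\lambda)=6y^2(\lambda)-\lambda
\]
can be obtained from a finite algebraic problem. Our starting point is Masoero's paper \cite{M}. A pole corresponds to a meromorphic function with five logarithmic singularities and no critical points. By a theorem of Nevanlinna and Elfving \cite{N,El}, \cite[Theorem 9]{M}, this function is a limit of rational functions with five critical points. For the tritronqu\'ee solution these are Belyi functions.

This procedure treats one pole at a time and gives no error estimate. Moreover, the algebraic problem that one solves, the \emph{Hurwitz problem}, prescribes only critical values and multiplicities. It has many solutions, and the right one must be selected by its monodromy. We show that the other solutions near the right one describe the other poles. Our results are the following.
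\begin{itemize}
\item[I] For every solution of P-I, a single Hurwitz problem of large degree $d$ describes all the poles in a disc of radius comparable to $d^{4/5}$. Conversely, every solution of that problem with critical points in a fixed neighbourhood of the regular pentagon comes from a pair of poles. The poles can be read from the critical points, with no monodromy computation (Theorem \ref{thm:main}).
\item[II] Nevanlinna's approximants converge at the rate $d^{-8/5}$ in the best normalization, and we compute the leading error term (Theorem \ref{thm:rate}). Nevertheless, finitely many rational operations on one approximant give the pole with an error $O(e^{-cd})$ (Theorem \ref{thm:exp}).
\item[III] The symmetric Belyi functions with the multiplicities of Masoero's $f_k^{0,0}$ correspond to the zeros of an explicit determinant. A scaling limit of this determinant gives the tritronqu\'ee solution in the whole plane (Theorem \ref{thm:det}).
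\item[IV] We extend \cite[Theorem 10]{M} from the ground state of the harmonic oscillator to all levels. This proves \cite[Conjecture 1]{M}, after a necessary correction of its initial data (Theorem \ref{thm:harm}).
\end{itemize}

We know of no earlier rate or converse for this approximation. A qualitative approximation theorem for a different class of functions with three singular values is due to Eremenko \cite{Er}. The tritronqu\'ee solution is known to be a scaling limit of rational solutions of P-II, by the Riemann--Hilbert analysis of Buckingham and Miller \cite{BM}.

Several of our tools come from elsewhere. Gaberdiel, Gopakumar, Knighton and Maity \cite{GGKM} observed that Schwarzians of highly ramified coverings approach Strebel differentials; see Dumas \cite{D} for closed projective surfaces. We include a proof of the version we need. Our gluing is a variant of Nevanlinna's doubling and an instance of grafting, for which see \cite{G,GM}. Reducing a potential to normal form by a change of variable is standard in exact WKB analysis \cite{KT}.

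Section 2 recalls the known theory and states the main theorems. Sections 3--5 prove them. Section 6 deals with the tritronqu\'ee solution and Section 7 with the harmonic oscillator.

\section{Poles of P-I and the Hurwitz Problem}
\subsection{The cubic oscillator}
Put $\omega=e^{2\pi i/5}$. For $j\in\bb Z_5$ let
\[
S_j=\{|\arg(\omega^{-j}z)|<\pi/5\},\qquad
\Sigma_j=\{0<\arg(\omega^{-j}z)<2\pi/5\}.
\]
The Schwarzian derivative is denoted by $\{f,z\}$. The solutions of
\begin{equation}\label{eq:cubic}
\{f,z\}=-2(4z^3-2az-28b)
\end{equation}
are the ratios of independent solutions of $\psi''=(4z^3-2az-28b)\psi$. We use two known results.

\paragraph{Poles} (\cite{M1,M2}, \cite[Sections 3--4]{M}; see also \cite{CC}.) Solutions $y$ of P-I correspond bijectively to quintuplets $w=(w_j)$ of points of the sphere with $w_j\ne w_{j+1}$, modulo M\"obius maps. The point $a$ is a pole of $y$, with $b$ as coefficient of $(\lambda-a)^4$, if and only if \eqref{eq:cubic} has a solution $f_a$ with asymptotic value $w_j$ in $S_j$ for all $j$. The tritronqu\'ee solution is the one with $w_1=w_{-2}$ and $w_2=w_{-1}$.

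\paragraph{Nevanlinna's theorem} (\cite{N}.) A simply connected surface spread over the sphere, with five logarithmic branch points and no other singularities, is conformally $\bb C$. The Schwarzian of its projection is a cubic polynomial.

\medskip
From now on $y$ and $w$ are fixed, and constants may depend on them. Let $\check y$ be the solution with quintuplet $\check w_j=w_{-j}$. Objects attached to $\check y$ carry a check. For the tritronqu\'ee solution, $\check y=y$.

\subsection{The main theorems}
Let $\theta_j\ge2$, $j\in\bb Z_5$, be integers with odd sum. A \emph{solution of the Hurwitz problem} is a rational function $F(u)$ with exactly five critical points, labelled $u_j$, such that $F(u_j)=w_j$ and the local degree at $u_j$ is $\theta_j$. Two solutions are \emph{equivalent} if they differ by a M\"obius change of $u$ respecting the labels. We put
\[
\theta=\frac15\sum_j\theta_j,\quad \tau_j=\frac{\theta_j}{\theta}-1,\quad
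\tau=\max|\tau_j|,\quad R=\Big(\frac{5\theta}4\Big)^{2/5},
\]
\[
\e=\frac2{25\theta^2},\qquad q=-\e\{F,u\}.
\]
The degree of $F$ is $d=(5\theta-3)/2$.

If each $u_j$ is close to $\omega^j$, a unique M\"obius map close to the identity takes the $u_j$ to the roots of a polynomial
\begin{equation}\label{eq:D}
D(u)=u^5-5xu^3+5\check xu^2-1 .
\end{equation}
This follows from the implicit function theorem, because the vector field $c_0+c_1u+c_2u^2$ changes $u^5-1$ by $-5(c_0u^4+c_1+c_2u)$. We call the resulting coordinate \emph{normal}. The numbers $x,\check x$ measure the deviation from the regular pentagon.

\begin{thm}\label{thm:main}
For every sufficiently small $c>0$ there is $\delta>0$ such that the following holds whenever $\theta>1/\delta$ and $\tau<\delta$.
\begin{itemize}
\item[(i)] Every pair of poles $a$ of $y$ and $\check a$ of $\check y$ with $|a|,|\check a|\le cR^2$ determines a solution $F_{a,\check a}$ of the Hurwitz problem. Distinct pairs give inequivalent solutions.
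\item[(ii)] Every solution with $\max|u_j-\omega^j|<\delta$ is equivalent to one of these.
\item[(iii)] Each $F_{a,\check a}$ has a normal coordinate, and
\begin{align*}
x&=\frac{a}{2R^2}+\frac{7\check b}{R^3}+\frac25\sum_j\tau_j\omega^{2j}+O(E),\\
\check x&=\frac{\check a}{2R^2}+\frac{7b}{R^3}+\frac25\sum_j\tau_j\omega^{-2j}+O(E),
\end{align*}
where $E=(1+|a|+|\check a|)^2R^{-4}+\tau^2$.
\end{itemize}
\end{thm}

Here $b=O((1+|a|)^{3/2})$, see Lemma \ref{lem:b}. Much greater accuracy comes from the following algorithm. Fix an integer $M$ and start from $\alpha=\beta=0$, $\phi(u)=u$. One step consists in expanding
\[
q-(\phi^3+\alpha\phi+\beta)\phi'^2+\e\{\phi,u\}=\sum_{m\ge0}c_mu^m
\]
and then adding $c_0$ to $\beta$, $c_1$ to $\alpha$, and $\sum_{m=0}^M\frac{c_{m+2}}{2m+3}u^m$ to $\phi$. Let $\alpha_M,\beta_M$ be the values after $M$ steps. They are rational expressions over $\bb Q$ in finitely many Taylor coefficients of $q$.

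\begin{thm}\label{thm:exp}
There is an absolute constant $\gamma>0$ with the following property. In the situation of Theorem \ref{thm:main}, apply the algorithm to $F_{a,\check a}$ in its normal coordinate, with $M=\lfloor\gamma\theta\rfloor$. Then, uniformly in the pair of poles,
\[
a=-2R^2\alpha_M+O(R^22^{-M}),\qquad b=-\tfrac17R^3\beta_M+O(R^32^{-M}).
\]
\end{thm}

\begin{thm}\label{thm:rate}
Fix $a,\check a$, and let $\theta\to\infty$ with the differences $\theta_i-\theta_j$ bounded. In the normal coordinate there are M\"obius maps $\mu$ tending to the identity such that, uniformly on compact sets,
\[
F_{a,\check a}\big(\mu(z)/R\big)=f_a\Big(z+\frac{\check a}{2R^4}z^3+O(R^{-9/2})\Big).
\]
If $\check a\ne0$, no M\"obius maps $\mu$ tending to the identity make the spherical distance from $f_a$ locally uniformly $o(R^{-4})$.
\end{thm}

Nevanlinna's approximants are a case of Theorem \ref{thm:rate}; see Section \ref{sec:glue}.

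\subsection{The model}
The limiting objects in the proofs are
\[
q_0=\frac{u^3}{(1-u^5)^2}=\Phi^3\Phi'^2,\qquad
\Phi(u)=(\operatorname{artanh}u^{5/2})^{2/5}=u+O(u^6).
\]
The function $\Phi$ maps $\Omega=\{u\in\bb C:u^5\notin[1,\infty)\}$ conformally onto $\{|\im z^{5/2}|<\pi/2\}$. The function
\[
\eta_j=2(\omega^{-j}\Phi)^{5/2}=\log\frac{1+(\omega^{-j}u)^{5/2}}{1-(\omega^{-j}u)^{5/2}}
\]
maps $\Sigma_j$ onto the strip $0<\im\eta<\pi$, and the arc of the unit circle in $\Sigma_j$ onto the middle line. We have $\eta_j(u)+\eta_{-j-1}(1/u)=i\pi$. Finally, $e^{-\eta_j}$ continues to a conformal map of $S_j$ onto the unit disc $\bb D$, vanishing at $\omega^j$.

In Sections 3--5 we take all $w_j$ finite and put $T_j(w)=(w-w_{j+1})/(w-w_j)$. When we consider sequences we omit their index.

\section{Rational Functions of Large Degree}
We use the local Liouville--Green approximation \cite[Chapter 6]{O} in the following form. Suppose that $\Lambda\to+\infty$ and $-\{F,u\}/(2\Lambda^2)\to p$ uniformly near a point where $p\neq0,\infty$. Then in a fixed neighbourhood of this point
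\begin{equation}\label{eq:LG}
F=\mu(e^{\xi}),\qquad \xi/\Lambda\to\eta=2\int\sqrt p\,du ,
\end{equation}
with $\xi$ holomorphic and $\mu$ a M\"obius map depending on $F$.

We also use Strebel's theorem \cite[\S23]{Str}. Given five distinct points, there is a unique quadratic differential, holomorphic elsewhere, which equals $dt_j^2/(25t_j^2)$ on five disjoint domains with dense union. Here $t_j$ maps the $j$-th domain conformally onto $\bb D$ and vanishes at the $j$-th point. For the points $\omega^j$ this differential is $q_0du^2$, and the domains are the $S_j$.

\begin{lem}\label{lem:strebel}
Take a sequence of solutions of Hurwitz problems with $\theta\to\infty$ and $\tau\to0$, whose critical points tend to distinct finite points $u_j^*$. Then $q\,du^2$ tends to the Strebel differential of these points. Up to unimodular factors, the branch of $(F-w_j)^{1/\theta_j}$ at $u_j$ tends to $t_j$, locally uniformly in the $j$-th domain.
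\end{lem}
\begin{proof}
By the uniqueness of the limit we may pass to subsequences freely. Fix $r_0$ smaller than half of every nonzero $|w_i-w_j|$. Let $U_j$ be the component of $\{|F-w_j|<r_0\}$ containing $u_j$. The $U_j$ are disjoint, and there are conformal maps $s_j:\bb D\to U_j$ with
\begin{equation}\label{eq:sj}
F(s_j(t))=w_j+r_0t^{\theta_j}.
\end{equation}
On all other components of these sets $F$ is injective. As $s_j$ omits four critical points, we may assume $s_j\to s_j^*$, where $s_j^*$ is univalent or constant.

Let $\Lambda^2$ be the largest modulus of a coefficient of $\{F,u\}\prod(u-u_j)^2$, a polynomial of degree at most six. Its values at the $u_j$ show that $\theta=O(\Lambda)$. We may assume $-\{F,u\}/(2\Lambda^2)\to p\not\equiv0$.

Consider a neighbourhood where \eqref{eq:LG} holds. Up to a rotation of the sphere, $\mu(s)=(s-A)/B$. Put $m=\max(|A|,|B|)$ and assume $\Lambda^{-1}\log m\to\ell\in[-\infty,\infty]$. Wherever $|e^\xi|/m\notin[1/2,2]$, the spherical derivative of $F$ is
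\[
\frac{|B e^\xi\xi'|}{|B|^2+|e^\xi-A|^2}\le4|\xi'|\min\Big(\frac{|e^\xi|}m,\frac m{|e^\xi|}\Big).
\]
Hence each point $u$ with $\re\eta(u)\ne\ell$ lies in a fixed disc whose image under $F$ is contained in a disc of spherical radius $e^{-c'\Lambda}$, for some $c'>0$. On the fixed disc $F$ is not injective, because $\xi$ takes values differing by $2\pi i$. So the small disc contains a critical value, and the fixed disc lies in some $U_j$. By \eqref{eq:sj},
\[
u=s_j(t)\quad\text{with}\quad |t|\le e^{-c''\Lambda/\theta},\qquad c''>0 .
\]
If $\Lambda/\theta\to\infty$, this gives $u=u_j^*$, which is false. Thus $\Lambda\asymp\theta$, and we may assume $q\to q_*$. The same inequality shows that the disjoint domains $s_j^*(\bb D)$, with $s_j^*$ nonconstant, have dense union. On each of them \eqref{eq:sj} and the chain rule give $q_*du^2=dt^2/(25t^2)$.

No $s_j^*$ is constant. Indeed $q_*\sim\frac1{25}(u-u_j^*)^{-2}$, so the level curves of $\re\int\sqrt{q_*}$ near $u_j^*$ are loops separating $u_j^*$ from the four other poles. They cannot meet $s_i^*(\bb D)$ for $i\neq j$, since the level curves there separate $u_i^*$ from the four other poles. By density they meet $s_j^*(\bb D)$. Strebel's theorem completes the proof.
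\end{proof}

\section{Gluing and Cutting Coverings}
\subsection{The five ends}
For a pole $a$ put $\rho(a)=1+|a|^{1/2}+|b|^{1/3}$. Let $\rho\ge\rho(a)$ and $Z=\omega^{-j}z$. The function $(f_a-w_j)/\sqrt{f_a'}$ is the solution of the cubic oscillator which is subdominant in $S_j$. By \cite[Chapter 6]{O} it is a constant multiple of
\[
Z^{-3/4}\exp\big(-\tfrac45Z^{5/2}+a\omega^{3j}Z^{1/2}+O(\rho^3|z|^{-1/2})\big)
\]
for $|\arg Z|\le\pi/2$, $|z|\ge K\rho$. Both $K$ and the implied constant are absolute, as one sees by rescaling $z$ by $\rho$. Dividing two consecutive solutions we get, for $-\pi/10\le\arg Z\le\pi/2$,
\begin{equation}\label{eq:zeta}
T_j(f_a)=C_je^{\zeta_j},\qquad
\zeta_j=\tfrac85Z^{5/2}-2a\omega^{3j}Z^{1/2}+O(\rho^3|z|^{-1/2}).
\end{equation}
For $|\arg Z|\le\pi/10$ it follows that
\begin{equation}\label{eq:overlap}
\zeta_j+\zeta_{j-1}=O(\rho^3|z|^{-1/2}),\qquad
C_jC_{j-1}=\frac{w_j-w_{j+1}}{w_j-w_{j-1}} ,
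\end{equation}
the second relation by letting $z\to\infty$. Since five is odd, $w$ determines the $C_j$ up to a common sign.

Let $h_*=K'\rho^{5/2}$ with $K'$ a large absolute constant. By Rouch\'e's theorem in the variable $Z^{5/2}$, the function $\zeta_j$ has an inverse on $\im\zeta\ge h_*$, namely
\begin{equation}\label{eq:ej}
e_j(\zeta)=\omega^j(5\zeta/8)^{2/5}\big(1+O(\rho^2|\zeta|^{-4/5})\big).
\end{equation}
The five images are disjoint by \eqref{eq:overlap}. For $h_j\ge h_*$ define the \emph{pentagon}
\[
\Pi_a(h)=\bb C\setminus\bigcup_je_j(\{\im\zeta\ge h_j\}).
\]
Its sides are the curves $e_j(\bb R+ih_j)$, and its vertices are at infinity. Near the $j$-th vertex it is the half-strip $-h_{j-1}+o(1)<\im\zeta_j<h_j$, $\re\zeta_j\to+\infty$. The function $f_a$ maps this half-strip to a corner at $w_j$ of angle $h_{j-1}+h_j$.

\subsection{Gluing}\label{sec:glue}
Let $\check a$ be a pole of $\check y$, and from now on let $\rho=\rho(a)+\rho(\check a)$. Write $\check\zeta_j,\check C_j$ for the quantities \eqref{eq:zeta} of $f_{\check a}$ with index $-j-1$. Thus $1/T_j(f_{\check a})=\check C_je^{\check\zeta_j}$. By \eqref{eq:overlap}, any two consecutive products $C_j\check C_j$ are reciprocal. So all five equal the same sign $\varsigma=\pm1$.

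Take real $L_j>2h_*$ with $e^{iL_j}=\varsigma$, and $h_j\in[h_*,L_j-h_*]$. Glue $\Pi_a(h)$ to the pentagon of $\check a$ with heights $L_j-h_j$ by the rule
\begin{equation}\label{eq:glue}
\zeta_j+\check\zeta_j=iL_j .
\end{equation}
The functions $f_a$ and $f_{\check a}$ agree under this rule. They define a locally univalent function on a sphere with five punctures. Near the $j$-th puncture it covers a punctured disc about $w_j$ exactly $(L_{j-1}+L_j)/2\pi$ times. Filling in the punctures gives a rational function.

If $\varsigma$ were $1$, taking all $L_j$ equal would give five critical points of even local degree, against the Riemann--Hurwitz formula. So $\varsigma=-1$. The system $L_{j-1}+L_j=2\pi\theta_j$ has the unique solution
\[
L_j=\pi(\theta_j+\theta_{j+1}-\theta_{j+2}+\theta_{j+3}-\theta_{j+4})=\pi\theta(1+O(\tau)),
\]
which is an odd multiple of $\pi$. It is therefore allowed when $\tau$ and $\rho/R$ are small. We define $F_{a,\check a}$ to be the resulting solution of the Hurwitz problem.

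Changing $h_j$ only transfers a strip from one pentagon to the other, so $F_{a,\check a}$ does not depend on $h$. The two pentagons with heights $L_j-h_*$ embed in the glued sphere by maps $\iota,\check\iota$. Their images overlap in five strips.

This construction contains Nevanlinna's. The line complex of $f_a$ consists of a finite part and five periodic chains, which represent the half-planes above. The $k$-th approximant joins each chain, cut at length $k+O(1)$, to its mirror image. For large $k$ this is the identification \eqref{eq:glue}, where $\check a$ is the pole with the mirror complex and $\theta_j=2k+O(1)$. For the tritronqu\'ee solution $\check a=\bar a$, and $a\ne0$ by \cite{CHT}. Hence Theorem \ref{thm:rate} gives the exact rate $k^{-8/5}$ for every sequence $f_k^{n,m}$ of \cite{M}.

\begin{lem}\label{lem:glue}
Take a sequence $F=F_{a,\check a}$ with $\rho/R\to0$ and $\tau\to0$. There are coordinates in which $u_j\to\omega^j$. In any such coordinates
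\begin{equation}\label{eq:phi}
F(u)=f_a(R\phi(u)),\qquad F(1/u)=f_{\check a}(R\check\phi(u)),
\end{equation}
where $R\phi(u)=\iota^{-1}(u)$, $R\check\phi(u)=\check\iota^{-1}(1/u)$, and $\phi,\check\phi\to\Phi$ locally uniformly in $\Omega$.
\end{lem}
\begin{proof}
By \eqref{eq:ej}, the univalent maps $\chi(u)=\iota(R\Phi(u))$ and $\check\chi(u)=\check\iota(R\Phi(1/u))$ are eventually defined on every compact subset of $\Omega$ and of $1/\Omega$, respectively. In $\Sigma_j$, formula \eqref{eq:zeta} gives
\[
\zeta_j(R\Phi(u))/\theta\to\eta_j(u),\qquad
\check\zeta_j(R\Phi(1/u))/\theta\to i\pi-\eta_j(u).
\]
So by \eqref{eq:glue}, $\chi^{-1}\circ\check\chi$ tends to the identity there.

Choose the coordinate on the glued sphere so that $\chi(0)=0$, $\chi'(0)=1$ and $\check\chi(\infty)=\infty$. Then $\chi$ omits $\infty$ and $\check\chi$ omits $0$. By Koebe's theorem a subsequence of $\chi$ converges to a univalent map. Then $\check\chi$ has the same limit in the sectors, and by Koebe's theorem it converges in $1/\Omega$.

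The two limits form a holomorphic map of the sphere minus the fifth roots of unity. It is injective on the dense open set $\Omega$, hence injective, hence M\"obius. By the normalization it is the identity. This gives \eqref{eq:phi}.

It remains to locate $u_j$. Given small discs about the roots of unity, there is a compact $J\subset\Omega$ such that $\chi(J)\cup\check\chi(1/J)$ eventually covers their complement. For large fixed $s_0$, the half-line $\zeta_j=\theta s+iL_j/2$, $s\ge s_0$, avoids this set by \eqref{eq:ej}. It starts in the $j$-th disc and ends at $u_j$. Thus $u_j\to\omega^j$. Any other such coordinates differ from these by M\"obius maps tending to the identity.
\end{proof}

By the chain rule, the first relation in \eqref{eq:phi} implies
\begin{equation}\label{eq:normal}
q=(\phi^3+\alpha\phi+\beta)\phi'^2-\e\{\phi,u\},\qquad
\alpha=-\frac a{2R^2},\quad\beta=-\frac{7b}{R^3}.
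\end{equation}

\subsection{Cutting}
\begin{lem}\label{lem:cut}
Take a sequence of solutions $F$ with $\theta\to\infty$, $\tau\to0$ and $u_j\to\omega^j$. Then eventually $F$ is equivalent to $F_{a,\check a}$, for a sequence of pairs with $\rho/R\to0$. Any two such sequences of pairs eventually coincide.
\end{lem}
\begin{proof}
\emph{The cuts.} By Lemma \ref{lem:strebel},
\begin{equation}\label{eq:field}
\theta/(\log T_jF)'\to1/\eta_j'
\end{equation}
locally uniformly in $S_j\cup S_{j+1}$. We claim that this also holds near the ray separating these sectors. There \eqref{eq:LG} applies with $\xi/\theta\to\eta_j$, and it gives
\[
\frac{(\log T_jF)'}{\xi'}=\frac1{1+A_1e^{-\xi}}-\frac1{1+A_2e^{-\xi}},\qquad A_1,A_2\in\bb C\cup\{\infty\}.
\]
Along a subsequence $\theta^{-1}\log|A_i|\to\ell_i\in[-\infty,\infty]$. The $i$-th fraction tends to $1$ where $\re\eta_j>\ell_i$, and to $0$ where $\re\eta_j<\ell_i$. Off the ray their difference tends to $1$. So $\ell_1<\re\eta_j<\ell_2$ throughout the open neighbourhood, and the claim follows.

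Let $\Gamma_j$ be the trajectory of the vector field on the left of \eqref{eq:field} through $m_j=e^{(2j+1)\pi i/5}$. Along it $\log T_jF$ describes a horizontal line. The limiting trajectory is the unit arc from $\omega^{j+1}$ to $\omega^j$. In the coordinate $t$ of \eqref{eq:sj} the field is $-(\theta/\theta_j)\,t\,(1+O(t^{\theta_j}))$. So once $\Gamma_j$ enters $|t|<1/2$, it tends to $u_j$ and $\arg t$ changes by $o(1)$. The same holds at $u_{j+1}$ in reversed time. In particular $\Gamma_{j-1}$ and $\Gamma_j$ reach $u_j$ from nearly opposite directions. The five arcs thus form a Jordan curve tending to the unit circle. Let $\Pi$ be its interior.

\emph{The pole.} Along $\Gamma_j$, the domain $\Pi$ lies below the horizontal line in the coordinate $\log T_jF$. Attach the half-plane above that line, carrying the function $T_j^{-1}\circ\exp$. We obtain a simply connected surface with five logarithmic branch points and no other singularities. By Nevanlinna's theorem it is $\bb C$. Choose the affine coordinate so that \eqref{eq:cubic} holds and the $j$-th branch point corresponds to $S_j$. The projection is then $f_a$ for a pole $a$ of $y$. Write $R\phi$ for the inclusion of $\Pi$ in $\bb C$. Then \eqref{eq:normal} holds.

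\emph{Its size.} Write $\phi=A\varphi+B$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Along a subsequence $\varphi$ converges in $\bb D$ to a univalent map. Since $q\to q_0$, equation \eqref{eq:normal} shows that the cubics
\[
A^2\big((Az+B)^3+\alpha(Az+B)+\beta\big)
\]
converge. Their limit is $z^3+O(z^4)$, so it is $z^3$. Hence $A^5\to1$, $B,\alpha,\beta\to0$, and $\varphi\to\Phi$. In particular $\rho(a)=o(R)$.

Suppose $A\to\omega^m$. Then $F(\omega^j/2)$ tends to $w_{j+m}$ by \eqref{eq:zeta}, and to $w_j$ by Lemma \ref{lem:strebel}. As five is prime and $w$ is not constant, $m=0$. So $\phi\to\Phi$ in $\bb D$.

\emph{The identification.} On compact subsets of $\Sigma_j\cap\bb D$, the function $\zeta=\zeta_j(R\phi)$ is a branch of $\log(T_jF/C_j)$, and $\zeta/\theta\to\eta_j$. By \eqref{eq:field} this persists along the radius up to $m_j$. So $\zeta$ maps $\Gamma_j$ onto a line $\im\zeta=h_j$ with $h_j\sim\pi\theta/2$. The identity $R\phi=e_j(\zeta)$ continues along the radius and then along $\Gamma_j$. Therefore $R\phi$ maps $\Pi$ onto $\Pi_a(h)$.

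The same argument for $F(1/u)$ identifies the exterior of the curve with a pentagon of a pole $\check a$, with $\rho(\check a)=o(R)$. On $\Gamma_j$ we have $e^{\zeta_j+\check\zeta_j}=-1$, so \eqref{eq:glue} holds with some real constants $L_j$. Comparing angles gives $L_{j-1}+L_j=2\pi\theta_j$. Thus $F$ is equivalent to $F_{a,\check a}$.

Finally, let $(a',\check a')$ be another such sequence of pairs. By Lemma \ref{lem:glue}, $m_j$ eventually lies in the $j$-th gluing strip of this pair. The horizontal line of the strip through $m_j$ is $\Gamma_j$. So $\Pi$ is a pentagon of $a'$, and attaching the half-planes reconstructs $f_{a'}$. Hence $a'=a$, and likewise $\check a'=\check a$.
\end{proof}

\section{From Rational Functions to Poles}
Arguing by contradiction, we turn Lemmas \ref{lem:glue} and \ref{lem:cut} into two uniform statements.
\begin{itemize}
\item[(A)] Let $\rho\le c_1R$ and $\tau\le c_1$, with $c_1$ small. Then distinct pairs give inequivalent functions $F_{a,\check a}$, and each has a normal coordinate. In this coordinate $|u_j-\omega^j|$, and the suprema of $|\phi-\Phi|$ and $|\check\phi-\Phi|$ on $|u|\le1/2$, tend uniformly to zero with $c_1$.
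\item[(B)] Given $c_1$, there is $\delta$ such that every solution with $\theta>1/\delta$, $\tau<\delta$ and $\max|u_j-\omega^j|<\delta$ comes from a pair with $\rho\le c_1R$.
\end{itemize}
Parts (i) and (ii) of Theorem \ref{thm:main} follow from (A), (B) and the next lemma. Bounds of this kind are known from value distribution theory \cite{St}; here is a short proof.

\begin{lem}\label{lem:b}
The poles of $y$ satisfy $\rho(a)=O(1+|a|^{1/2})$.
\end{lem}
\begin{proof}
Otherwise there are poles with $b\to\infty$ and $a=o(|b|^{2/3})$. Glue them to a fixed pole of $\check y$, using equal odd $\theta_j$ chosen so that $|\beta|$ tends to a small positive number. Then $\alpha\to0$. By (A), \eqref{eq:normal} and Lemma \ref{lem:strebel}, along a subsequence $q\,du^2$ tends to a Strebel differential. In a local coordinate it equals $(z^3+\beta_*)dz^2$, with $\beta_*\neq0$, on a disc containing the three zeros $z_1,z_2,z_3$.

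For a Strebel differential, the real part of the integral of its square root, starting from a zero, is $\pm\frac15\log|t_j|$ in the $j$-th domain. So it vanishes at every zero. But the integrals of $\sqrt{z^3+\beta_*}$ from $z_1$ to $z_2$ and to $z_3$ are $(z_i-z_1)\sqrt{\beta_*}\int_0^1\sqrt{1-s^3}\,ds$, $i=2,3$. They cannot both be imaginary.
\end{proof}

\subsection{The normal form}
For a power series $g$ put $\|g\|=\sum|g_m|r^m$. For $X=(\alpha,\beta,v)$ and $\phi=u+v$ write
\[
(\phi^3+\alpha\phi+\beta)\phi'^2=u^3+\mathcal LX+\mathcal B(X),\qquad
\mathcal LX=\beta+\alpha u+\sum_{m\ge0}(2m+3)v_mu^{m+2}.
\]
Put $|X|=r^{-3}\|\mathcal LX\|$. This norm dominates $|\beta|/r^3$, $|\alpha|/r^2$, $\|v\|/r$ and $\|v'\|$. The remainder $\mathcal B$ is at least quadratic in $X$. So there is $\kappa\in(0,1/2)$, independent of $r$, such that $\mathcal L^{-1}\mathcal B$ has Lipschitz constant at most $1/4$ on $|X|\le\kappa$.

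Fix $r\le1/8$ so small that $X_\Phi=(0,0,\Phi-u)$ has norm at most $\kappa/8$. Let $X_*$ be the triple in \eqref{eq:normal}. By (A) we may assume $|X_*|\le\kappa/4$. We have
\begin{equation}\label{eq:fixed}
X_*=\mathcal L^{-1}\big(q-u^3-\mathcal B(X_*)+\e\{\phi,u\}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Write $q=N/D^2$ with $N=u^3+\sum_{i=0}^6n_iu^i$. Put $\sigma=|x|+|\check x|+\sum|n_i|$. This is small by (A) and \eqref{eq:normal}. The triple $X_\Phi$ satisfies \eqref{eq:fixed} with $q=q_0$ and $\e=0$. Subtracting, we get
\begin{equation}\label{eq:close}
|X_*-X_\Phi|=O(\sigma+\e).
\end{equation}
Now compare the first two Taylor coefficients in \eqref{eq:normal}, and do the same for $F(1/u)$. This gives
\begin{equation}\label{eq:ni}
(n_0,n_1,n_5,n_6)=(\beta,\alpha,\check\alpha,\check\beta)+O(\sigma^2+\e).
\end{equation}
The local degree at $u_j$ imposes $N(u_j)/D'(u_j)^2=(\theta_j^2-1)/(25\theta^2)$. From \eqref{eq:D},
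\[
D'(u_j)^2=25u_j^3\big(1-x\omega^{-2j}-\check x\omega^{2j}+O(\sigma^2)\big).
\]
Therefore
\[
\sum_{i=0}^6n_i\omega^{(i-3)j}+x\omega^{-2j}+\check x\omega^{2j}=2\tau_j+O(\sigma^2+\tau^2+\e).
\]
Take the Fourier transform on $\bb Z_5$. Up to the same error, $n_2,n_3,n_4$ are $O(\tau)$, and
\[
x+n_1+n_6=\frac25\sum_j\tau_j\omega^{2j},\qquad
\check x+n_5+n_0=\frac25\sum_j\tau_j\omega^{-2j}.
\]
Since $\e=O(R^{-5})$, these relations and \eqref{eq:ni} give $\sigma=O(\rho^2R^{-2}+\tau+\sigma^2)$. As $\sigma$ is small, $\sigma=O(\rho^2R^{-2}+\tau)$. By Lemma \ref{lem:b} all the errors are $O(E)$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
One step of the algorithm is the map
\[
\mathcal TX=\mathcal L^{-1}\big[q-u^3-\mathcal B(X)+\e\{u+v,u\}\big]_{M+2},
\]
where the bracket keeps the powers up to $u^{M+2}$. It acts on triples with $\deg v\le M$. On such polynomials differentiation has norm at most $M/r$. So on $|X|\le\kappa$ the Schwarzian term has Lipschitz constant $O(\e M^2)$. For small $\gamma$, the map $\mathcal T$ therefore has Lipschitz constant at most $1/2$.

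Let $X_*^M$ be obtained from $X_*$ by truncating $v$ at degree $M$. By (A), $v_m=O(2^m)$. As $r\le1/8$, the discarded tail and its first three derivatives have norm $O(2^{-M})$. Truncating \eqref{eq:fixed} gives $|\mathcal TX_*^M-X_*^M|\le C2^{-M}$.

The distances $d_s=|\mathcal T^s(0)-X_*^M|$ thus satisfy $d_0\le\kappa/4$ and $d_{s+1}\le d_s/2+C2^{-M}$. For large $M$, induction gives $d_s\le\kappa/4$, so the iterates stay in the ball. Hence $d_M=O(2^{-M})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Now $\tau=O(R^{-5/2})$ and $\sigma=O(R^{-2})$. By \eqref{eq:close}, $\|\phi-\Phi\|=O(R^{-2})$. The coefficient of $u^5$ in \eqref{eq:normal} gives
\[
n_5+10\check x=9v_3+O(R^{-3}).
\]
With \eqref{eq:ni} and Theorem \ref{thm:main}(iii), this yields $v_3=\check a/(2R^2)+O(R^{-5/2})$. So on compact sets $g(z)=R\phi(z/R)$ satisfies
\[
g=z+O(R^{-1}),\qquad \{g,z\}=3\check aR^{-4}+O(R^{-9/2}).
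\]
Choose the M\"obius map $\mu=z+O(R^{-1})$ with $g\circ\mu=z+O(z^3)$ at the origin. The Schwarzian of $g\circ\mu$ obeys the same estimate, and integrating it gives the formula.

Suppose that some other $\mu$ tending to the identity gave an error $o(R^{-4})$. Since $f_a$ is locally univalent, we would have $g\circ\mu=z+o(R^{-4})$ near $0$. Then $\{g,z\}=o(R^{-4})$ near $0$, so $\check a=0$.
\end{proof}

\section{The Tritronqu\'ee Solution}
Let $y$ be the tritronqu\'ee solution, so that $y\sim-\sqrt{\lambda/6}$ for $|\arg\lambda|<4\pi/5$. We take the local degrees of the Belyi functions $f_k^{0,0}$ of \cite[Lemma 8]{M}:
\[
\theta_0=2k+3,\quad\theta_{\pm1}=2k+1,\quad\theta_{\pm2}=2k+2,\qquad R=\Big(\frac{10k+9}4\Big)^{2/5}.
\]
For $k\ge1$ define
\[
A(s)=(1+s)^{2k+2}(1-Ys)^{2k+1}=\sum_iA_is^i,\qquad
H_k(Y)=\det(A_{2i-l})_{i,l=1}^{k+1},
\]
with $A_i=0$ for $i<0$. Then $H_k\in\bb Z[Y]$ has degree at most $(k+1)(k+2)/2$.\footnote{The unknown in \cite[Section 8.4]{M} is $z_{-1}=(1+Y)/2$. We find $H_1=-4(Y-1)^2(2Y-5)$, which agrees with $P_1$ there. With $t=Y-1$ we find $H_2=2t^2(140t^4-288t^3+60t^2+25t-15)$, whose quartic factor differs from the printed $P_2$. We do not use that list.}

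\begin{thm}\label{thm:det}
Locally uniformly away from the poles of $y$,
\[
y'(\lambda)=-\lim_{k\to\infty}\frac{d^3}{d\lambda^3}\log H_k\Big((2+\sqrt5)\big(1+\sqrt5\,\lambda R^{-2}\big)\Big).
\]
In the variable $\lambda$, each pole attracts exactly one zero of $H_k$, and the zeros have no other finite limit points.
\end{thm}

Note that $y=(y'''+1)/(12y')$, so the limit determines $y$.

For the proof take $w_0=1$, $w_1=w_{-2}=0$, $w_2=w_{-1}=\infty$. The map $F(u)\mapsto1/F(1/u)$, with the relabelling $j\mapsto-j$, preserves the Hurwitz problem. Call a solution \emph{symmetric} if it is equivalent to its image. For such a solution there is a M\"obius involution which exchanges $u_j$ with $u_{-j}$ and turns $F$ into $1/F$. So there is a unique coordinate $s$ with
\[
F(-s)=1/F(s),\qquad u_0=0,\quad u_{\pm2}=\pm1,\quad u_{\pm1}=\pm1/Y,
\]
for some $Y\ne0,\pm1$.

\begin{lem}\label{lem:H}
The number $Y$ gives a bijection between classes of symmetric solutions and zeros of $H_k$ other than $0,\pm1$. These zeros are simple.
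\end{lem}
\begin{proof}
A symmetric solution has degree $5k+3$. It equals $p(s)/p(-s)$, where $p=Ag$ and $\deg g\le k$. The condition at $s=0$ says that the coefficients of $s,s^3,\dots,s^{2k+1}$ in $p$ vanish. This is a linear system for $g$ with determinant $H_k$.

Conversely, let $Y\neq0,\pm1$ and let $g\ne0$ solve the system (compare \cite[Theorem 11]{M}). The polynomials $p(s),p(-s)$ are independent, since otherwise $A(s)A(-s)$ would divide $p$. Their Wronskian has degree at most $2\deg p-2\le10k+4$. It vanishes to order at least $\theta_j-1$ at $u_j$, and these orders add up to $10k+4$. So $\deg p=5k+3$. A common zero of $p(s)$ and $p(-s)$ would give the Wronskian one more zero, so there is none. Thus $p(s)/p(-s)$ is a solution. In particular $g(0)\ne0$, so the kernel has dimension one.

If also $H_k'(Y)=0$, then $g$ can be varied with $Y$ so that the system holds to first order. Let $\dot F$ be the resulting variation of $F$. Then $\dot F/F'$ is a holomorphic vector field on the sphere. It vanishes at $0$ and $\pm1$, so it is zero. But its value at $s=1/Y$ is $Y^{-2}$, a contradiction.
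\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
The symmetry exchanges $F_{a,\check a}$ and $F_{\check a,a}$. By Theorem \ref{thm:main}(i), $F_{a,\check a}$ is symmetric exactly when $a=\check a$. In that case uniqueness of the normal coordinate gives $x=\check x$, and $s$ is a multiple of $(u-1)/(u+1)$. Put $\Delta=\sqrt{5+20x}$. By \eqref{eq:D}, the numbers $u_j+1/u_j$, $j=1,2$, are $(-1\pm\Delta)/2$. Hence
\[
Y^2=\frac{(5+\Delta)(3+\Delta)}{(5-\Delta)(3-\Delta)},\qquad
Y=(2+\sqrt5)\big(1+2\sqrt5\,x+O(x^2)\big).
\]
By Theorem \ref{thm:main}(iii) and Lemmas \ref{lem:b} and \ref{lem:H}, each pole with $|a|\le cR^2$ gives a simple zero at
\[
\lambda_k(a)=a+O\big((1+|a|)^{3/2}R^{-1}+R^{-1/2}\big).
\]
For small $c$ and large $k$ the error is at most $(1+|a|)/2$.

By Theorem \ref{thm:main}(ii), all other zeros of $H_k$ stay a fixed distance from $2+\sqrt5$. In the variable $\lambda$ their modulus is therefore at least $c'R^2$. There are $O(k^2)=O(R^5)$ of them, so they contribute $O(R^{-1})$ to the third logarithmic derivative.

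The function $y$ has order $5/2$ \cite{St}, so $\sum(1+|a|)^{-3}<\infty$. By dominated convergence, the third logarithmic derivative tends to
\[
G(\lambda)=2\sum_a(\lambda-a)^{-3}.
\]

It remains to show that the entire function $y'+G$ vanishes. Where $|y|\ge1$, P-I gives $6|y|\le|y''/y|+|\lambda|$. By the lemma on the logarithmic derivative, the proximity functions $m(r,y)$ and $m(r,y')$ are $O(\log r)$. So is $m(r,G)$, because $G$ is the third logarithmic derivative of a canonical product of finite order. Hence $y'+G$ is a polynomial. Only finitely many poles lie in the right half-plane, so $G\to0$ as $\lambda\to+\infty$. Also $y'\to0$, by the asymptotics of $y$. The polynomial is zero.
\end{proof}

\section{The Harmonic Oscillator}
For $n,k\ge0$ let $f_{n,k}$ be the Belyi approximant of \cite[Lemma 4]{M}. It has degree $N=2n+4k+2$. It takes the value $1$ at $\pm1$ with local degree $2k+1$, and the values $\pm i$ at $\pm i$ with local degree $2n+2k+2$. It satisfies $f_{n,k}(-z)=f_{n,k}(1/z)=1/f_{n,k}(z)$.

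\begin{thm}\label{thm:harm}
Fix $n$ and write $f_{n,k}=P_k/Q_k$ in lowest terms, with $P_k(0)=1$. Then $Q_k(z)=(-1)^{n+1}P_k(-z)$, and for $k\ge1$
\[
P_k''=VP_{k-1},\quad Q_k''=VQ_{k-1},\qquad V=N\big((N-1)z^2-2n-1\big).
\]
Moreover
\[
P_k'(0)=(-1)^{n+1}\gamma_{n,k},\qquad
\gamma_{n,k}=(2n+2)\prod_{l=1}^k\frac{4l+2n+2}{4l+2n}.
\]
As $k\to\infty$, $f_{n,k}(t/(2\sqrt k))$ converges locally uniformly to the solution of $\{f,t\}=-2(t^2-2n-1)$ with limit $1$ at $\pm\infty$ and limits $\pm i$ at $\pm i\infty$.
\end{thm}

The recursion and the limit are those of \cite[Conjecture 1]{M}. The conjectured $P_k'(0)$ has denominators $4l$ and is negative for all $n$. This needs correction: for $n=k=1$ it gives $-8$, while the function $f_{1,1}$ printed in \cite{M} has $P_1'(0)=16/3$.

\begin{proof}
The function $f_{n,k}$ is invariant under $z\mapsto-1/z$. So it is a rational function of degree $N/2$ in $s=2z/(1-z^2)$. This function equals $1$ at $s=\infty$ and is inverted by $s\mapsto-s$. It is therefore $(-1)^{n+1}B(s)/B(-s)$ for a polynomial $B$ with $B(0)=1$. Thus $P_k=(1-z^2)^{N/2}B(s)$. This gives the formula for $Q_k$, and also
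\begin{equation}\label{eq:pal}
z^NP_k(-1/z)=(-1)^{n+1}P_k(z).
\end{equation}

The polynomial $P_k''Q_{k-1}-Q_k''P_{k-1}$ has degree at most $2N-6$. It vanishes to order at least $2k-1$ at $\pm1$ and $2n+2k$ at $\pm i$, which accounts for $2N-6$ zeros. It is odd, so it also vanishes at $0$, and hence identically. By coprimality, $P_k''=UP_{k-1}$ and $Q_k''=UQ_{k-1}$ for an even polynomial $U$. By \eqref{eq:pal},
\[
U=N(N-1)z^2+2p_2,
\]
where $p_2$ is the coefficient of $z^2$ in $P_k$.

The Wronskian of $P_k,Q_k$ is a multiple of $(1-z^2)^{2k}(1+z^2)^{2n+2k+1}$. So both satisfy an equation
\begin{equation}\label{eq:ode}
(1-z^4)\psi''+\frac2NzV\psi'=\tilde U\psi .
\end{equation}
Here $\tilde U$ is even, and it is a polynomial by coprimality. Comparing leading and constant terms gives $\tilde U=U$. By \eqref{eq:pal}, the coefficient of $z^N$ in \eqref{eq:ode} with $\psi=P_k$ gives
\[
(N-2)(N+1)p_2-2N(2n+1)=N(N-1)p_2+2p_2 .
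\]
Hence $2p_2=-N(2n+1)$ and $U=V$. This proves the recursion.

Equation \eqref{eq:ode} now reads $(1-z^4)P_{k-1}=P_k-\frac2NzP_k'$. So $P_k'(0)=\frac N{N-2}P_{k-1}'(0)$. For $k=0$ we have
\[
\frac{f_{n,0}-i}{f_{n,0}+i}=(-1)^ni\Big(\frac{z-i}{z+i}\Big)^{2n+2},
\]
which gives $P_0'(0)=(-1)^{n+1}(2n+2)$. The formula for $\gamma_{n,k}$ follows.

Put $z=t/(2\sqrt k)$. Equation \eqref{eq:ode} tends locally uniformly to $\psi''=(t^2-2n-1)\psi$. The initial data converge too, since
\[
\frac{\gamma_{n,k}}{2\sqrt k}\to g=\frac{2\,\Gamma(n/2+1)}{\Gamma((n+1)/2)} .
\]
So $P_k,Q_k$ tend to independent solutions $P,Q$. The solution $P-Q$ has the parity of $n$. It is therefore a multiple of the Hermite function and decays at $\pm\infty$. The solution $P\mp iQ$ has logarithmic derivative $\pm ig$ at $0$. So does the parabolic cylinder function $D_{-n-1}(\mp i\sqrt2\,t)$, which solves the same equation and decays at $\pm i\infty$. This gives the four asymptotic values.
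\end{proof}

\end{document}
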